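# The Exact Resilience of Byzantine $k$-Set Agreement: Synchronous Systems without Signatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without signatures, $n$ synchronous processes can reach consensus despite $t$ Byzantine faults exactly when $n>3t$. For $k$-set agreement with $k\le t$, the condition $n>2t+t/k$ is known to be necessary, but its sufficiency was open whenever $k=\lfloor (n-t)/(n-2t)\rfloor\geq 2$ and the quotient is not an integer. Here we prove that it is always sufficient. Our algorithm is deterministic, uses polynomial communication and computation, and takes $O(1+r/k)$ rounds, where $r$ is the remainder of $n-t$ modulo $n-2t$. We also prove that $\Omega(r/k^2)$ rounds are necessary over large input domains. The round complexity at optimal resilience is therefore $\Theta(1+r)$ for every fixed $k$.

## 1 Introduction

The theory of Byzantine faults began with the theorem of Pease, Shostak and Lamport [19]: in a synchronous system without signatures, consensus is solvable if and only if fewer than a third of the processes are faulty. It is natural to ask how much agreement survives beyond that threshold.

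**From one decision to $k$ decisions.** Chaudhuri's $k$-set agreement problem [4] allows the correct processes to decide up to $k$ different values. De Prisco, Malkhi and Reiter [8] first studied it under Byzantine faults. We use the validity condition of Byzantine consensus: if all correct processes have the same input, they must decide it. Bouzid, Imbs and Raynal [2] proved that the problem is then unsolvable when $n\le 2t+t/k$ (for $k\le t$), and observed that this is tight for $k=1$. For $n>2t$, their bound says that $k$ must be at least
$$\left\lfloor \frac{n-t}{n-2t}\right\rfloor .$$

**The missing case.** If one more decision is allowed, a single round suffices: a process keeps its input if it hears it $n-t$ times, and otherwise decides a default value. The difficulty lies in saving that default value. Delporte-Gallet, Fauconnier, Raynal and Safir [9] did so in two rounds when $(n-t)/(n-2t)$ is an integer, and left the other case open. Thus, in the range $2t<n\le 3t$, the optimal $k$ was known only when $n-2t$ divides $t$. The smallest open instance is $2$-set agreement with $n=8$ and $t=3$, which will be our running example.

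**Contributions.** We settle all the remaining cases. Theorem 17 states that $k$-set agreement is solvable if and only if
$$k>t\qquad\text{or}\qquad n>2t+t/k .$$
The tolerable fractions of faults for $k=1,2,3,\dots$ are therefore those below $1/3,\ 2/5,\ 3/7,\dots$

The default value is a problem only in *tight* executions, where $k$ different values have substantial support among the correct processes. In Section 3 we show that tightness carries a great deal of information. A process that assumes it can identify the set of correct processes up to a small error, and so obtains a quorum system of its own. In Section 4 we use these quorums to run a binary consensus protocol, although $n\le 3t$. That protocol guarantees nothing in other executions, but there the default value is harmless. The resulting algorithm takes at most $8+54r/k$ rounds, where $r=(n-t)\bmod(n-2t)$.

In Section 5 we show that at least $\lfloor r/(k(2k-1))\rfloor$ rounds are necessary (Theorem 19). So the two-round solution of [9], which is the case $r=0$, has no constant-round extension. For example, when $5t/2<n\le 3t$, the round complexity of $2$-set agreement is $\Theta(1+3t-n)$.

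**Related work.** With signatures, the optimal $k$ is $\lfloor n/(n-t)\rfloor$ [10]. The round complexity of synchronous $k$-set agreement was studied by Chaudhuri, Herlihy, Lynch and Tuttle [5] for crashes, and by Mendes and Herlihy [16] for Byzantine faults with $n$ large compared to $t$. Both works require decisions to be inputs. Their lower bounds do not apply to our validity condition, under which one round suffices whenever $n>3t$ and $k\ge2$.

We reuse several known techniques. Our voting protocol is the phase king protocol of Berman, Garay and Perry [1], run with subjective quorums in the style of [3, 7]. Repeated confirmation by $n-t$ processes appears, for instance, in Chen's protocol [6], and the pruning of a consistency graph in [20]. Khanchandani and Wattenhofer [14] also choose coordinators from locally known candidates, by a different method. Our lower bound combines the covering argument of Fischer, Lynch and Merritt [13] with the classical chain argument for consensus (see [11, 12]), using $k$ chains at once in the spirit of [5]. The new ingredients of the algorithm are the structure of tight executions (Propositions 9 and 11) and the reduction to a consensus protocol that has to work only in those executions.

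## 2 Background on Byzantine $k$-set agreement

**The model.** The set of processes is $P=\{1,\dots,n\}$. At most $t$ of them are *faulty*, where $1\le t<n$, and the others are *correct*. A faulty process behaves arbitrarily; in particular, it may follow the algorithm. Computation proceeds in synchronous rounds over a complete network. The receiver of a message knows its sender, and there are no signatures. Sending to all includes sending to oneself, and a missing or malformed message is read as a fixed default. Algorithms are deterministic. Throughout the paper we write
$$h=n-t,\qquad s=n-2t .$$
Any set of $h$ processes contains at least $s$ correct ones.

**Definition 1.** Each process has an input from a set $V$ with $|V|>k$. An algorithm solves *$k$-set agreement* if every execution satisfies the following.

- *Termination.* Every correct process decides an element of $V\cup\{\bot\}$.
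- *Agreement.* The correct processes decide at most $k$ different elements, counting $\bot$.
- *Validity.* If all correct processes have input $v$, they all decide $v$.

The algorithm is *non-intrusive* [18] if every decision of a correct process is either $\bot$ or the input of a correct process.

Allowing $\bot$ does not affect solvability, since it can be replaced by a fixed element of $V$.

**The known bounds.** The next two propositions are not new: the first is from [2], and the second uses the standard threshold rule (cf. [8]). Their short proofs are in Appendix A.

**Proposition 2.** *If $k\le t$ and $n\le 2t+t/k$, then $k$-set agreement is unsolvable.*

**Proposition 3.** *If $k>t$, or if $n>2t$ and $k>\lfloor h/s\rfloor$, then $k$-set agreement is solvable in one round.*

**Example 4.** Let $n=8$, $t=3$ and $k=2$, so that $h=5$ and $s=2$. The correct processes $1,2,3,4,5$ have inputs $a,a,b,b,c$. The faulty processes $6,7,8$ run two copies of the algorithm. One copy has input $a$ and talks with $1,2,5$, and the other has input $b$ and talks with $3,4$.

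Processes $1$ and $2$ cannot exclude that the correct set is $\{1,2,6,7,8\}$, so they must decide $a$. Likewise, $3$ and $4$ must decide $b$. Hence process $5$ cannot decide $\bot$, and must adopt somebody else's value. Moreover, it cannot exclude that the correct set is $\{1,2,5,6,7\}$, where nobody has input $b$. A non-intrusive algorithm must therefore make it decide $a$.

## 3 Webs and quorums

In Sections 3 and 4 we treat the remaining case, namely $n>2t$ and $2\le k=\lfloor h/s\rfloor\le t$. We then have
$$h=ks+r,\qquad 0\le r<s,\qquad t=(k-1)s+r<ks .$$

We may assume that the set $C$ of correct processes has exactly $h$ elements. Indeed, if there are more, any $h$ of them form the correct set of an execution with the same messages. Since $h=t+s\ge k+1$, a violation of any property in Definition 1 would already occur in such an execution.

### 3.1 Labels and levels

The first five rounds measure the support for each input. All messages are sent to all processes.

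- In round 1, each process $p$ sends its input. If $p$ receives its own input from at least $h$ processes, it takes that input as its *label* $\lambda_p$ and *reaches level 1*. Otherwise $\lambda_p=\bot$.
- In round 2, $p$ sends $\lambda_p$. A label other than $\bot$ counts as an announcement of level 1. We write $X_p(z)$ for the label that $p$ receives from $z$.
- In round 3, $p$ sends the whole vector $X_p$. In rounds 3, 4 and 5, it announces whether it has reached level 2, 3 and 4, respectively.

For $j=2,\dots,5$, process $p$ *reaches level $j$* at the end of round $j$ if it has reached level $j-1$, and at least $h$ processes $z$ with $X_p(z)=\lambda_p$ have announced level $j-1$ to it.

**Definition 5.** A value $v\in V$ is *$j$-supported* if at least $s$ correct processes with label $v$ reach level $j$. An execution is *tight* if $k$ values are $2$-supported.

**Lemma 6.**

1. *Every label $v\neq\bot$ of a correct process is the input of at least $s$ correct processes. Hence there are at most $k$ such labels.*
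2. *If a correct process with label $v$ reaches level $j+1$, where $j\ge1$, then $v$ is $j$-supported.*
3. *If all correct processes have the same input, they all reach level 5.*

*Proof.* The first two items hold because any $h$ senders include $s$ correct ones, and $|C|<(k+1)s$. The third follows by induction on the level, since $|C|=h$. ∎

We write $c_v$ for the number of correct processes with label $v$. A correct process $y$ that reaches level 2 is called a *correct witness*. Its *minority set*
$$N_y=\{z\in P\mid X_y(z)\ne\lambda_y\}$$
has at most $t$ elements, and contains all $h-c_{\lambda_y}$ correct processes whose label differs from $\lambda_y$.

### 3.2 Webs

We now describe what a tight execution looks like to a correct process $x$. In this subsection, the label of a process $y$ means $X_x(y)$, which equals $\lambda_y$ when $y$ is correct.

Let $\widehat X_y$ be the vector that $x$ receives from $y$ in round 3, and let
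$$A_y=\{z\in P\mid \widehat X_y(z)=X_x(z)\}$$
be the set of processes about which $y$ claims to agree with $x$. We say that $y$ is a *witness for $x$* if its label is not $\bot$ and occurs at least $h$ times in $\widehat X_y$. If $y$ is correct, then $\widehat X_y=X_y$ and $C\subseteq A_y$. In that case $y$ is a witness for $x$ exactly when it is a correct witness.

**Definition 7.** Let $S\subseteq P$. A process $y'$ is a *partner of $y$ in $S$* if
$$y'\in A_y\qquad\text{and}\qquad |A_y\cap A_{y'}\cap S|\ge h .$$
A *web of $x$ in $S$* is a pair $(Q,T)$, where $T\subseteq V$ has $k$ elements and $Q\subseteq S$ is a non-empty set of witnesses for $x$ with labels in $T$, such that the following holds: for all $y\in Q$ and $w\in T$, at least $s$ members of $Q$ with label $w$ are partners of $y$ in $S$.

We call $S$ a *quorum of $x$* if $x$ has a web in $S$. For $j\in\{3,4\}$, a *$j$-web* of $x$ is a web in $P$ whose members have all announced level $j$ to $x$.

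A process may be its own partner. A web in $S$ is also a web in every superset of $S$, so supersets of quorums are quorums.

**Lemma 8.** *Let $x$ be correct. If the execution is tight, then $C$ is a quorum of $x$. If $k$ values are $j$-supported, where $j\in\{3,4\}$, then $x$ has a $j$-web.*

*Proof.* Take $j=2$ for the first statement. Let $T$ be the set of the $k$ values that are $j$-supported, and let $Q$ be the set of correct processes with labels in $T$ that reach level $j$. Since $C\subseteq A_y$ for all $y\in Q$, any two members of $Q$ are partners in $C$. So $(Q,T)$ is a web in $C$. ∎

Faulty processes can also make $x$ see a web in an execution that is not tight. The next proposition limits how misleading such a web can be.

**Proposition 9 (dichotomy).** *In any execution, every web $(Q,T)$ of a correct process satisfies one of the following.*

- **(a)** *Every value in $T$ is the label of a correct member of $Q$.*
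- **(b)** *Some $v\in T$ has $c_v\ge ks$, and every correct process has label $v$ or $\bot$.*

*Proof.* Let $J\subseteq T$ be the set of labels of the correct members of $Q$, and let $q=|J|$. Since $|Q|\ge ks>t$, we have $q\ge1$.

Take $v\in J$ and a correct $y\in Q$ with label $v$. For each $w\in T\setminus J$, the process $y$ has $s$ partners in $Q$ with label $w$. They are faulty, by the definition of $J$. They belong to $A_y$, so $y$ also received the label $w$ from them, and they lie in $N_y$. Therefore
$$(h-c_v)+(k-q)s\le |N_y|\le t=h-s,$$
that is, $c_v\ge(k+1-q)s$. Summing over $v\in J$ gives
$$q(k+1-q)\,s\le h<(k+1)s .$$
Thus $q(k+1-q)\le k$, or equivalently $(q-1)(k-q)\le0$.

If $q=k$, then (a) holds. If $q=1$, the value $v\in J$ has $c_v\ge ks$. At most $r<s$ correct processes then have an input other than $v$, so (b) follows from Lemma 6(1). ∎

**Example 10.** In Example 4, we have
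$$X_1=X_2=X_5=(a,a,b,b,\bot,a,a,a),\qquad X_3=X_4=(a,a,b,b,\bot,b,b,b).$$
For $x=5$, the pair $(\{1,2,3,4\},\{a,b\})$ is a web in $\{1,\dots,5\}$, and it satisfies (a). In the indistinguishable execution with correct set $\{1,2,5,6,7\}$, the same web satisfies (b). Every web of $x$ must contain $3$ and $4$, and $A_3=\{1,\dots,5\}$. So the quorums of $x$ are exactly the supersets of $\{1,\dots,5\}$.

### 3.3 Quorums in tight executions

Set $d=\lfloor 2r/k\rfloor$, so that $d\le r<s$.

Consider a tight execution. By Lemma 6(1), its $k$ supported values are the only labels of correct processes other than $\bot$. For each of them let $e_v=c_v-s\ge0$. These numbers sum to at most $h-ks=r$. Let $v_1,v_2$ be two values with the smallest $e_v$, and abbreviate $c_{v_i},e_{v_i}$ to $c_i,e_i$. Then
$$e_1+e_2\le d .$$
Moreover, for a correct witness $y$ with label $v$,
$$|N_y\setminus C|\le t-(h-c_v)=e_v. \tag{1}$$

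**Proposition 11.** *In a tight execution, every quorum $S$ of a correct process contains:*

1. *at least $s-e_1$ correct witnesses with label $v_2$, and at least $s-e_2$ with label $v_1$;*
2. *at least $h-d$ correct processes.*

*Consequently, any two quorums of correct processes share a correct process.*

*Proof.* Let $(Q,T)$ be a web in $S$. Correct processes carry $k\ge2$ labels from $V$, so alternative (b) of Proposition 9 is impossible. Hence $T$ is the set of these labels, and each of them is carried by a correct member of $Q$.

Let $y\in Q$ be correct with label $v_1$. It has $s$ partners in $Q$ with label $v_2$, all of which lie in $N_y$. By (1), at least $s-e_1$ of them are correct. Exchanging the two labels completes the proof of the first item.

Since $s-e_1>0$, we can pick a correct partner $y'$ of $y$ with label $v_2$. Every $z\in A_y\cap A_{y'}$ satisfies $X_y(z)=X_{y'}(z)$. This entry differs from $v_1$ or from $v_2$, so $z\in N_y\cup N_{y'}$. By (1), the set $A_y\cap A_{y'}$ contains at most $e_1+e_2\le d$ faulty processes. As it contains at least $h$ members of $S$, the second item follows.

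Finally, each of two quorums misses at most $d$ members of $C$, and $|C|\ge2s>2d$. ∎

Quorums also restrict which faulty processes can pass for correct. We call $z$ a *candidate of $x$* if the set $E_z=\{y\in P\mid z\in A_y\}$, as computed by $x$, is a quorum of $x$.

**Lemma 12.** *In a tight execution, every correct process is a candidate of every correct process. At most $3d$ faulty processes are candidates of one or more correct processes.*

*Proof.* If $z$ is correct, then $C\subseteq E_z$, and Lemma 8 applies.

Let $z$ be a faulty candidate of a correct process $x$. Every correct $y\in E_z$ has $X_y(z)=X_x(z)$. We apply Proposition 11(1) to $E_z$. If $X_x(z)\ne v_1$, then $z$ lies in the minority sets of at least $s-e_2$ correct witnesses with label $v_1$. If $X_x(z)=v_1$, then $z$ lies in the minority sets of at least $s-e_1$ correct witnesses with label $v_2$.

Neither conclusion mentions $x$. By (1) and double counting, the number of faulty processes satisfying one of them is at most
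$$\frac{c_1e_1}{s-e_2}+\frac{c_2e_2}{s-e_1}\;\le\;(c_1+c_2)\,\frac{e_1+e_2}{s}\;\le\;3d .$$
Here we used $c_1+c_2<3s$, and the inequality $\alpha/(s-\beta)\le(\alpha+\beta)/s$, which holds for $\alpha,\beta\ge0$ with $\alpha+\beta<s$. ∎

## 4 An optimally resilient algorithm

After the five rounds of Section 3.1, the processes vote on whether to do without $\bot$, and then decide.

### 4.1 Voting in tight executions

Let $L=\min(n,9d+1)$. Fix in advance a partition of $P$ into $L$ blocks whose sizes differ by at most one. The vote has $L$ phases. The *king of $x$* in phase $i$ is the least candidate of $x$ in block $i$, if there is one.

**Lemma 13.** *In a tight execution, there is a phase in which all correct processes have the same king, and this king is correct.*

*Proof.* By Lemma 12, it suffices to find a block that meets $C$ and contains no faulty candidate of a correct process. If $L=n$, take any correct singleton.

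Otherwise $L=9d+1$, and the blocks have size $q$ or $q+1$ for some $q\ge1$. Suppose that $\mu$ blocks meet $C$. Since $|C|>n/2$, we have
$$2\mu q\ge\mu(q+1)>(L-\mu)q .$$
So $\mu>L/3>3d$, and by Lemma 12 one of these blocks has the required property. ∎

Each process $x$ holds a bit, initially $1$ if $x$ has a $4$-web and $0$ otherwise. Each phase consists of the following three rounds, where "quorum" means a quorum of $x$.

1. Send the bit. If there is exactly one $\beta\in\{0,1\}$ whose senders form a quorum, *propose* $\beta$. Otherwise propose nothing.
2. Send the proposal, and let $S_\beta$ be the set of processes from which the proposal $\beta$ is received. If there is exactly one $\beta$ such that $P\setminus S_\beta$ is not a quorum, set the bit to $\beta$. Then $x$ is *locked* for this phase if $S_\beta$ is a quorum for its current bit $\beta$.
3. Send the bit. If $x$ is not locked and has a king, it replaces its bit by the one received from its king.

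**Proposition 14.** *In a tight execution, all correct processes end the vote with the same bit, and this bit was the initial bit of some correct process.*

*Proof.* Two quorums share a correct process, so correct processes never make different proposals in the same phase.

Suppose that in some phase $S_\beta$ is a quorum at a correct process $x$. We claim that every correct $x'$ sets its bit to $\beta$ in the second round. The quorum $S_\beta$ contains a correct process, so no correct process proposes $1-\beta$. Hence, at $x'$, the set $P\setminus S_{1-\beta}$ contains $C$ and is a quorum. On the other hand, every quorum of $x'$ shares a correct process with the set $S_\beta$ of $x$, and that process also sent the proposal $\beta$ to $x'$. Hence, at $x'$, the set $P\setminus S_\beta$ is not a quorum. This proves the claim.

Now suppose that all correct processes start a phase with the bit $\beta$. The senders of $\beta$ include $C$ and form a quorum. The senders of $1-\beta$ are all faulty and do not. So all correct processes propose $\beta$, keep it by the claim, and are locked. Thus unanimity persists.

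Finally, consider the phase given by Lemma 13. If some correct process is locked, then by the claim all correct processes, including the king, hold the same bit after the second round. They still hold it after the third. If none is locked, they all adopt the king's bit. ∎

### 4.2 Deciding

At the end of the vote, $x$ applies the first rule that is enabled.

- **(D1)** If $x$ has reached level 5, it decides its input.
- **(D2)** If its bit is $1$ and it has a $3$-web, it picks one such web $(Q,T)$ and decides a value of $T$ that occurs most often in $X_x$.
- **(D3)** Otherwise it decides $\bot$.

**Example 15.** In Example 4, processes $1$ to $4$ reach level 5 and decide $a,a,b,b$. Every correct process has a $4$-web, so the vote returns $1$. Process $5$ applies (D2). Since $a$ occurs five times in $X_5$ and $b$ twice, it decides $a$, as required.

**Theorem 16.** *Let $n>2t$ and $2\le k=\lfloor h/s\rfloor\le t$. The algorithm above solves $k$-set agreement and is non-intrusive. It takes at most $8+27\lfloor 2r/k\rfloor$ rounds, with polynomial communication and local computation.*

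*Proof.* The algorithm stops after $5+3L\le 8+27d$ rounds. Validity follows from Lemma 6(3) and (D1). We prove agreement and non-intrusion together, in two cases.

*Case 1: some web of a correct process satisfies alternative (b) of Proposition 9.* Let $v$ be the only label of a correct process other than $\bot$. Rule (D1) can only yield $v$. Suppose that a correct $x$ applies (D2) to a web $(Q,T)$. This web cannot satisfy (a), because $k\ge2$. So it satisfies (b), and $v\in T$ occurs at least $ks$ times in $X_x$. The value decided by $x$ therefore occurs at least $ks>t$ times in $X_x$. It is thus the label of a correct process, and equals $v$. All decisions lie in $\{v,\bot\}$, and $v$ is the input of a correct process.

*Case 2: all webs of correct processes satisfy (a).* Every value decided by (D1) or (D2) is then the label of a correct process that reached level 3. It is the input of that process, and it is $2$-supported by Lemma 6(2). If the execution is not tight, there are at most $k-1$ such values, and hence at most $k$ decisions.

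Assume that the execution is tight, and let $\beta$ be the common bit given by Proposition 14.

- If $\beta=1$, some correct process has a $4$-web. By (a), each of its $k$ values is the label of a correct process that reached level 4, and so is $3$-supported. By Lemma 8, every correct process has a $3$-web. Nobody decides $\bot$, and by Lemma 6(1) at most $k$ values are decided.
- If $\beta=0$, some correct process has no $4$-web. By Lemma 8, at most $k-1$ values are $4$-supported. Rule (D2) is disabled, and (D1) yields only $4$-supported values. Together with $\bot$, this makes at most $k$ decisions.

It remains to bound the cost. Messages contain one label or input in rounds 1 and 2, a vector of $n$ labels and one bit in round 3, and $O(1)$ bits afterwards.

To search for a web, note that a witness's vector $\widehat X_y$ has at most $t<ks$ entries different from its label. So at most $k$ values occur $s$ or more times in it. If $y$ belongs to a web $(Q,T)$, these values are exactly those of $T$. There are therefore at most $n$ sets $T$ to try. For each of them, start from all eligible witnesses with labels in $T$, and repeatedly delete one that lacks the required partners among those that remain. The partner relation does not depend on $Q$, so a member of a web is never deleted. A web with value set $T$ exists exactly when the final set is non-empty. ∎

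The characterization follows.

**Theorem 17.** *Synchronous Byzantine $k$-set agreement without signatures is solvable if and only if $k>t$ or $n>2t+t/k$. Equivalently, the least solvable $k$ is $\lfloor(n-t)/(n-2t)\rfloor$ if $n>2t$, and $t+1$ if $n\le2t$.*

*Proof.* The inequality $n>2t+t/k$ means that $s>0$ and $k\ge\lfloor t/s\rfloor+1=\lfloor h/s\rfloor$. Necessity is Proposition 2. For sufficiency, Proposition 3 covers $k>t$ and $k>\lfloor h/s\rfloor$. If $k=\lfloor h/s\rfloor=1$, then $n>3t$ and consensus is solvable [19]. The remaining case is Theorem 16. ∎

## 5 A lower bound on the number of rounds

We now show that the number of rounds must grow with $r$. We run a given algorithm on an auxiliary network in which some messages are lost, and vary the inputs of $k$ groups independently.

### 5.1 Chains of scenarios

Consider a finite network of nodes running for $R$ rounds, and a non-empty set $Z$ of nodes. A *$Z$-scenario* assigns a bit to each node of $Z$ and specifies a set of lost messages, each identified by its sender, receiver and round. A node is *lossy* if one of the messages it sends is lost. It is *silent from round $j$* if all its messages of rounds $j,\dots,R$ are lost; for $j=R+1$ this is vacuous.

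A *move at $u$* does one of two things:

- it flips the bit of $u$, provided that $u$ is silent from round 1;
- it loses or restores one round-$j$ message to $u$, provided that $u$ is silent from round $j+1$.

The move *involves* $u$ and every node that is lossy before or after it. Moves are reversible. The following lemma is the classical chain argument, in the form that we need.

**Lemma 18.** *The loss-free scenario with all bits $1$ is joined to the loss-free scenario with all bits $0$ by a sequence of moves, each involving at most $R+1$ nodes.*

*Proof.* Write $\pi[u,j]$ for the scenario obtained from $\pi$ by making $u$ silent from round $j$. We prove the following by downward induction on $j$. If a set $D$ contains $u$ and all lossy nodes of $\pi$, then $\pi$ is joined to $\pi[u,j]$ by moves involving at most $|D|+R+1-j$ nodes each.

For $j=R+1$ there is nothing to do. For $j\le R$, first pass to $\pi[u,j+1]$ by induction, and then lose the round-$j$ messages of $u$ one at a time, as follows. Let $\sigma$ and $\sigma'$ be the scenarios before and after losing the message to $u'$. By induction, applied with $D\cup\{u'\}$, they are joined to $\sigma[u',j+1]$ and $\sigma'[u',j+1]$ within the required bound. These last two scenarios differ by a move at $u'$ involving at most $|D|+1$ nodes.

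Now treat each $u\in Z$ in turn. Starting from a loss-free scenario, silence $u$ from round 1 using $D=\{u\}$, flip its bit, and undo the silencing. ∎

### 5.2 Combining $k$ chains

We use the Poincaré–Miranda theorem [15, 17]. It states that a continuous map $\varphi:\prod_{i=1}^k[0,\ell_i]\to\mathbb R^k$ has a zero if each $\varphi_i$ is positive on the face $g_i=0$ and negative on the face $g_i=\ell_i$.

**Theorem 19.** *Let $n>2t$, $k=\lfloor h/s\rfloor$ and $r=h-ks$. Consider an algorithm for $k$-set agreement, and assume either that it is non-intrusive or that $V$ is large enough as a function of $n$. Then the algorithm needs at least $\lfloor r/(k(2k-1))\rfloor$ rounds in the worst case.*

*Proof.* Suppose that it always decides within $R$ rounds, where $R$ is smaller than this bound. Then $m=k(R+1)$ satisfies $(2k-1)m\le r$. We extend the algorithm arbitrarily to views that never occur at a correct process.

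*The network.* Choose a set $B$ of $h+m$ processes, which we call the *real* nodes. Since $k(s+2m)\le h+m$, we can partition $B$ into groups $G_1,\dots,G_k$ of size at least $s+2m$. Add $k$ copies $F_1,\dots,F_k$ of the set $F=P\setminus B$, which has $t-m$ elements.

Every node runs the algorithm under its process name. Real nodes talk to each other normally, and those of $G_i$ talk to $F_i$ in place of $F$. The nodes of $F_i$ talk to each other and to $G_i$, and hear nothing from the other real nodes. The set $Z_i=G_i\cup F_i$ has at least $h+m$ nodes, with distinct names.

*The runs.* Let $\pi^i_0,\dots,\pi^i_{\ell_i}$ be the chain of $Z_i$-scenarios given by Lemma 18. Let $v_0,\dots,v_k\in V$ be distinct values, to be chosen below. Each integer point $g$ of the box $\prod_i[0,\ell_i]$ defines a run. In this run, a message is lost if it is lost in at least one of the scenarios $\pi^i_{g_i}$. A node of $Z_i$ has input $v_i$ or $v_0$ according as its bit in $\pi^i_{g_i}$ is $1$ or $0$. At most $m$ nodes are lossy. We establish four facts.

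**(i)** *In each run, the non-lossy real nodes all decide, and they decide at most $k$ values.* There are at least $h$ of them, and they exchange messages as the algorithm prescribes. Everything else they receive could have been sent by Byzantine processes. So they are the correct processes of a legal execution.

**(ii)** *If $g_i=0$, more than $m$ real nodes decide $v_i$.* In the same way, the non-lossy nodes of $Z_i$ are the correct processes of a legal execution. They all have input $v_i$, so they decide $v_i$. At least $s+m$ of them are in $G_i$.

**(iii)** *For a suitable choice of the values, at most $m$ real nodes decide $v_i$ whenever $g_i=\ell_i$.* In these runs no node has input $v_i$. If the algorithm is non-intrusive, the claim follows from the execution in (i), for any choice of the values.

Otherwise, let $M$ be the number of pairs formed by an integer point of the box and a real node. Fix $v_0$, and draw $v_1,\dots,v_k$ independently and uniformly from more than $k(M+k)$ other values. The runs with $g_i=\ell_i$ do not depend on $v_i$, and real nodes decide at most $M$ values in them. So, with probability less than $1/k$, the value $v_i$ is one of these or equals another $v_j$. By the union bound, some choice avoids this for every $i$.

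**(iv)** *For each unit cube of the box, there is a set $W$ of at least $h$ real nodes that are non-lossy at all corners and have the same view at all corners.* The cube corresponds to one move in each chain. Let $W$ consist of the real nodes involved in none of these $k$ moves, so that $|W|\ge|B|-m=h$. Two adjacent corners differ by a move at some node $u\notin W$. In both runs, $u$ is silent in every round after the change can affect its view. By induction on the rounds, all other nodes receive the same messages in the two runs.

*The contradiction.* At an integer point $g$, let $\varphi_i(g)$ be the number of real nodes that decide $v_i$, minus $m+\frac12$. Extend $\varphi$ multilinearly to each unit cube. By (ii), (iii) and the Poincaré–Miranda theorem, $\varphi$ vanishes at a point of some unit cube. Each $\varphi_i$ is non-zero at the corners of this cube, so it takes both signs there.

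Let $W$ be the set given by (iv) for this cube. At some corner, more than $m$ real nodes decide $v_i$, so at least one node of $W$ does. At another corner, at most $m$ real nodes decide $v_i$, so at most $m$ nodes of $W$ do. Thus each of $v_1,\dots,v_k$ is decided in $W$, and together they account for at most $km\le r<h$ of its nodes. Some node of $W$ decides yet another value, contradicting (i). ∎

**Corollary 20.** *Fix $k\ge2$ and an infinite set $V$. For $2t+t/k<n\le2t+t/(k-1)$, the round complexity of $k$-set agreement is $\Theta(1+r)$, where $r=(2k-1)t-(k-1)n$.*

*Proof.* This is the range in which $k=\lfloor h/s\rfloor$, and the given expression equals $h-ks$. The upper bound is Theorem 16, or Proposition 3 if $k>t$. The lower bound is Theorem 19, together with the fact that without communication validity forces every process to decide its own input. ∎

## 6 Conclusion

The threshold $n>3t$ for consensus is the first member of the family $n>(2+1/k)\,t$, and every member of this family is exact. The reason is that the executions in which $k$-set agreement is hard are so constrained that consensus becomes possible inside them. The remainder $r$ measures the freedom left to the adversary in these executions, and determines the round complexity for fixed $k$.

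When $k$ grows, a factor of order $k$ separates our bounds $\Omega(r/k^2)$ and $O(1+r/k)$, and we do not know the exact dependence on $k$. It would also be interesting to determine the optimal $k$ in asynchronous systems with $2t<n\le3t$, where deterministic consensus is unavailable even when the faulty processes are few.

## A Proofs of the known bounds, Section 2

*Proof of Proposition 2.* We follow [2], making explicit the role of the hypothesis $k\le t$. Let $f=\min(t,h-1)$ processes be faulty. We first check that $n-f\ge(k+1)(h-f)$. If $n>2t$, then $f=t$, and the inequality reads $t\ge ks$, which is the hypothesis. If $n\le2t$, then $f=h-1$, and it reads $t+1\ge k+1$.

Split the correct processes into $k+1$ groups of size at least $h-f$, and give each group its own input. For each group, the faulty processes run a separate copy of the algorithm, which has that group's input and talks only with that group. A group and its copy together contain at least $h$ processes, so they could be the correct processes of a unanimous execution. By validity, each group decides its own input, and $k+1$ values are decided. ∎

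*Proof of Proposition 3.* Every process sends its input. It decides that input if it receives it from at least $h$ processes, and decides $\bot$ otherwise. Termination and validity are immediate.

Suppose that $n>2t$ and that $f\le t$ processes are faulty. Each decision other than $\bot$ is the input of at least $h-f$ correct processes. There are at most $(n-f)/(h-f)\le h/s$ such values, so there are at most $\lfloor h/s\rfloor+1$ decisions.

For arbitrary $n$, suppose that $t+2$ different decisions are made. Then there are correct processes $y_0,\dots,y_t$ that decide their own pairwise distinct inputs, and a further correct process $z$. Each $y_i$ receives at most $t$ values different from its input, and the other $y_j$ account for all of them. So $z$ has the same input as every $y_i$, which is impossible since $t\ge1$. ∎
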